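\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\Err}{\mathcal R}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf The critical dimension for isolated singularities of the critical $p$-Laplace equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of
\[
-\Delta_{p,g}u=u^{p^*-1},\qquad 1<p<n,\quad p^*=\tfrac{np}{n-p},
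\]
in a punctured ball of a smooth $n$-dimensional Riemannian manifold. For the Euclidean metric, every nonremovable singularity is known to be asymptotic to a Fowler solution. We show that $n=3p$ is the critical dimension for this statement on curved backgrounds. If $n<3p$, it holds for every metric. If $n>3p$, it fails for metrics arbitrarily close to the flat one, and solutions can grow at any prescribed rate. It holds in every dimension when the scalar curvature is positive at the singular point. We also prove a compactness theorem of Schoen type under positive scalar curvature, with no assumption on the energy.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n$, with scalar curvature $R_g$, and let $1<p<n$. This paper concerns weak solutions of
\begin{equation}\label{eq}
-\Delta_{p,g}u+h\,u^{p-1}=u^{p^*-1},\qquad u>0,
\end{equation}
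where $\Delta_{p,g}u=\diver_g(|\nabla u|_g^{p-2}\nabla u)$ and $p^*=\frac{np}{n-p}$. The function $h$ is smooth, and \emph{we assume throughout that $h\equiv0$ if $p<2$}. The main case is $h\equiv0$. We keep the potential because it is needed on closed manifolds, and because $p=2$, $h=\frac{n-2}{4(n-1)}R_g$ gives the Yamabe equation. Put $a=\frac{n-p}p$. A \emph{Fowler solution} is a solution of $-\Delta_pU=U^{p^*-1}$ in $\R^n\setminus\{0\}$ of the form $|x|^{-a}V(\log|x|)$, with $V$ positive and either constant or periodic.

For $p=2$ and the flat metric, Caffarelli, Gidas, and Spruck \cite{CGS} proved that a solution with a nonremovable isolated singularity is asymptotic to a Fowler solution; see also \cite{KMPS}. Whether this survives on a curved background has been a central question for the Yamabe equation. Marques \cite{Marques} showed that it does for $n\le5$, and Xiong and Zhang \cite{XZ} for $n=6$. Han, Jiang, Wang, Xiong, and Zhang \cite{HJ1,HJ2} recently found the exact range, which is $n\le29$.

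For $p\ne2$, even the flat theory is new. Zhang \cite{Zhang} classified all positive entire solutions, following a conditional Harnack inequality of Qin and Zhang \cite{QZ}. Using this classification, Yang \cite{Yang} proved the Caffarelli--Gidas--Spruck theorem in Euclidean space for all $1<p<n$, and Xu and Yang \cite{XY} studied the quasilinear Lane--Emden equation. Yang's proof depends on the exact conservation of the Pohozaev flux, which is lost on a curved background. We find the critical dimension for the theorem on manifolds. For a fixed point $o\in M$, write $|x|=\dist(x,o)$ and $B_r=B_r(o)$.

\begin{theorem}[Isolated singularities on manifolds]\label{thm:main}
Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $n<3p$;
\item $R_g(o)>0$, and $h\equiv0$ if $p\le2$.
\end{enumerate}
Let $u\in W^{1,p}_{\rm loc}(B_r\setminus\{o\})$ solve \eqref{eq}. Then either $u$ extends to a $C^{1,\alpha}$ solution near $o$, or there is a Fowler solution $U_0$ such that
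\[
u(x)=(1+o(1))\,U_0(|x|)\qquad\text{as }x\to o .
\]
In both cases $u(x)\le C|x|^{-\frac{n-p}p}$ near $o$.
\end{theorem}

\begin{theorem}[Failure above the critical dimension]\label{thm:counter}
Let $n>3p$, $k\in\mathbb N$, $\eps>0$, and let $\Phi:(0,1)\to(0,\infty)$ be continuous. There are a smooth metric $g$ on $B_1\subset\R^n$ and a positive solution of $-\Delta_{p,g}u=u^{p^*-1}$ in $B_1\setminus\{0\}$ with the following properties. The tensor $g-g_{\rm Eucl}$ has $C^k$ norm less than $\eps$ and vanishes to infinite order at $0$, and
\[
\liminf_{x\to0}u(x)<\infty,\qquad \limsup_{x\to0}\frac{u(x)}{\Phi(|x|)}=\infty .
\]
\end{theorem}

Thus Yang's theorem is stable under smooth perturbations of the metric when $n<3p$, and unstable when $n>3p$. We do not decide the borderline case $n=3p$ when $R_g(o)\le0$. For $p=2$, Theorem \ref{thm:main}(a) contains the theorem of Marques. Theorem \ref{thm:counter} shows that the much larger threshold of \cite{HJ1,HJ2} depends on the conformally invariant choice of $h$.

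The same analysis gives a priori bounds.

\begin{theorem}[Compactness]\label{thm:compact}
Let $n>3p-2$ and $R_g>0$, and assume $h\equiv0$ if $p\le2$. For each compact set $K\subset M$ there is $C$ such that every solution of \eqref{eq} on $M$ satisfies $\|u\|_{C^{1,\alpha}(K)}\le C$. In particular, if $M$ is closed, $R_g>0$ and $2<p<\frac{n+2}3$, then for every $h$ the set of all solutions is bounded in $C^{1,\alpha}(M)$.
\end{theorem}

For $p=2$, results of this kind go back to Schoen \cite{Schoen}, Li and Zhu \cite{LZ}, and Druet \cite{Druet04}. For $p\neq2$, the blow-up theory on manifolds due to Saintier \cite{Saintier} assumes bounded energy.

The number $3p$ arises as follows. A bubble of width $\mu$ interacts with a positive background at order $\mu^a$, and with the curvature at order $\mu^2$. These orders agree when $n=3p$.

To prove Theorems \ref{thm:main} and \ref{thm:compact}, we follow Schoen's scheme of selecting and separating peaks. The rigidity of $p$-harmonic poles and the normalization at spherical minima are taken from \cite{Yang}. The new difficulty is that infinitely many bubbles may lie between a given sphere and the singular point, and the radial vector field produces too large an error at each of them. We correct the field to second order at every peak. The remaining error is negligible if $n<3p$, and has a favorable sign if $R_g(o)>0$.

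For Theorem \ref{thm:counter} we insert bubbles at points tending to the origin, an idea used for $p=2$ in \cite{TZ,HJ2}. We do not linearize at the bubble, where the operator degenerates. Instead we obtain solutions consisting of a bubble and a background by a min-max argument on slightly negatively curved cones. The linking in the scale parameter is in the spirit of Benci and Cerami \cite{BC}. An algebraic change of metric then glues these solutions together.

Section \ref{sec:prelim} collects the Euclidean results and the Pohozaev identity. Section \ref{sec:peaks} studies peaks and proves Theorem \ref{thm:compact}. Theorem \ref{thm:main} is proved in Sections \ref{sec:class} and \ref{sec:asym}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Euclidean limits and the Pohozaev flux}\label{sec:prelim}

Set $q=p^*-1$, $p'=\frac p{p-1}$, $b=\frac{n-p}{p-1}$ and $\omega=|\Sn|$. Then
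\[
ap=n-p,\qquad p(b-a)=b,\qquad a(q-p+1)=p.
\]
Moreover $a<2$ is equivalent to $n<3p$, and $b>2$ to $n>3p-2$. We pass to subsequences without comment. To \emph{rescale at $x_j$ by $t_j$} means to pull back by $y\mapsto\exp_{x_j}(t_jy)$.

We use the Harnack inequality and the $C^{1,\alpha}$ estimates for $-\Delta_{p,g}u=Vu^{p-1}$ on balls of radius $r$ where $r^p|V|$ is bounded \cite{DiB,Tolksdorf,Trudinger}. We also use the weak Harnack inequality \cite{Trudinger}:
\begin{equation}\label{weakH}
\Big(r^{-n}\int_{B_r(z)}u^s\Big)^{1/s}\le C_s\inf_{B_r(z)}u,\qquad 0<s<\frac{n(p-1)}{n-p}.
\end{equation}
It remains valid on balls containing the puncture. Indeed, points have zero $p$-capacity, so the truncations $\min\{u,k\}$ are supersolutions of $-\Delta_{p,g}+h_+$ across it. In particular, $u$ has a positive lower bound near $o$.

\subsection{The Pohozaev identity}

For a smooth vector field $X$, put $\sK=\frac12\mathcal L_Xg-g$ and
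\[
\sT(u)=|\nabla u|^{p-2}du\otimes du-\Big(\frac{|\nabla u|^p}p-\frac{u^{p^*}}{p^*}\Big)g .
\]
The flux of $u$ through the boundary of a domain $\Omega$ is
\[
P(\partial\Omega)=\int_{\partial\Omega}\Big[(Xu+au)|\nabla u|^{p-2}\partial_\nu u-\Big(\frac{|\nabla u|^p+hu^p}p-\frac{u^{p^*}}{p^*}\Big)\langle X,\nu\rangle\Big].
\]
If $u$ solves \eqref{eq} near $\overline\Omega$, then
\begin{equation}\label{poh}
P(\partial\Omega)=\int_\Omega\Err,\qquad
\Err=\langle\sT(u),\sK\rangle-\Big(h+\frac{Xh+h\tr\sK}p\Big)u^p .
\end{equation}
For smooth $u$ this is the divergence theorem. For $C^1$ weak solutions it follows by inner variations, as in \cite[Lemma 2.3]{Yang}.

In Euclidean space with $X=y-z$ and $h=0$, the flux through small spheres about $z$ is constant. We call it $\mathcal P_1(U;z)$. For a $p$-harmonic function $W$, we write $\mathcal P_0(W;z)$ for the same flux with the term $u^{p^*}$ omitted. Suppose that the rescalings of $u/m_j$ by $t_j\to0$ converge to $W$ in $C^1$ near a small sphere about $z$, that $t_j^am_j\to0$, and that the rescaled fields tend to $y-z$. Then the corresponding fluxes satisfy
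\begin{equation}\label{fluxlimit}
(t_j^am_j)^{-p}P\longrightarrow\mathcal P_0(W;z).
\end{equation}

\subsection{The Euclidean classification results}

Let $\U(y)=(1+c_{n,p}|y|^{p'})^{-a}$ be the entire solution with $\U(0)=1$. A \emph{bubble} is a function $\mu^{-a}\U((y-y_0)/\mu)$. It has exactly one critical point.

\begin{theorem}[\cite{Zhang}, \cite{Yang}]\label{thm:flat}
Every positive solution of $-\Delta_pU=U^q$ in $\R^n$ is a bubble. Every positive solution in $\R^n\setminus\{0\}$ with a nonremovable singularity is a Fowler solution, and $\mathcal P_1(U;0)<0$. This flux determines the profile $V$ up to translation.
\end{theorem}

The Fowler profiles, together with $Z=(aV-V')^{p-1}$, are the constant solution $V=a^a$ and the periodic orbits surrounding it in the system
\begin{equation}\label{fowler}
V'=aV-Z^{1/(p-1)},\qquad Z'=V^q-aZ.
\end{equation}
These orbits fill a bounded part of the open quadrant $V,Z>0$. On them
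\[
\mathcal H(V,Z):=\frac{Z^{p'}}{p'}-aVZ+\frac{V^{p^*}}{p^*}=\frac{\mathcal P_1(U;0)}\omega .
\]

\begin{lemma}\label{lem:harm}
Let $\Sigma\subset\R^n$ be closed and countable, and let $W>0$ be $p$-harmonic off $\Sigma$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\Sigma=\{0\}$, then $W=\alpha_0+\alpha_1|y|^{-b}$ with $\alpha_0,\alpha_1\ge0$, and $\mathcal P_0(W;0)=-a\omega(b\alpha_1)^{p-1}\alpha_0$.
\item If $W$ has a nonremovable isolated singularity at $z$ and $\mathcal P_0(W;z)\ge0$, then $W=\kappa|y-z|^{-b}$ for some $\kappa>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are essentially in \cite{Yang}. Part (i) is Lemmas 3.2 and 2.4 there. For (ii), Lemma 2.4 of \cite{Yang} gives
\[
W=\kappa|y-z|^{-b}+B+o(1),\qquad \mathcal P_0(W;z)=-a\omega(b\kappa)^{p-1}B,
\]
so $B\le0$. The function $W$ extends $p$-superharmonically across $\Sigma$. Comparison with $(\kappa-\eps)(|y-z|^{-b}-L^{-b})$ for all $\eps,L>0$ gives $W\ge\kappa|y-z|^{-b}$. Hence $B=0$, and the same lemma gives equality near $z$. The comparison function has no critical points, so the strong maximum principle extends the equality to the connected set $\R^n\setminus\Sigma$.
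\end{proof}

\subsection{The curvature term}

The \emph{radial field} at $z$ is $X=\frac12\nabla\dist(\cdot,z)^2$. In normal coordinates at $z$, its tensor is $\sK=\sK_2(y)+O(|y|^3)$. Here $\sK_2$ is quadratic in $y$, $\sK_2(y)(y,y)=0$, and $\tr\sK_2(y)=-\frac13\mathrm{Ric}_z(y,y)$.

We also note that every affine symmetric tensor $k_{ij}+k_{ijl}y_l$ is the symmetric gradient of the field
\begin{equation}\label{Y}
Y_i=k_{ij}y_j+\tfrac12(k_{ijl}+k_{ilj}-k_{jli})y_jy_l .
\end{equation}

\begin{lemma}\label{lem:curv}
If $b>2$, there is $c_*=c_*(n,p)>0$ such that every bubble $U$ of width $\mu$ satisfies
\[
\int_{\R^n}\langle\sT(U),\sK_2\rangle=c_*R_g(z)\mu^2.
\]
\end{lemma}

\begin{proof}
The tensor $\sT(U)$ is divergence free and is $O(|y|^{-n-b})$. Translating $U$ changes $\sK_2$ by an affine tensor, which contributes nothing by \eqref{Y}. So let $U$ be centered at $0$. The integral then equals
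\[
\frac{R_g(z)\mu^2}{3n}\int|y|^2\Big(\frac{|\nabla\U|^p}p-\frac{\U^{p^*}}{p^*}\Big).
\]
Testing the equation with $|y|^2\U$ gives $\int|y|^2|\nabla\U|^p>\int|y|^2\U^{p^*}$. Hence the last integral is positive.
\end{proof}

\section{Separation of peaks and the a priori bound}\label{sec:peaks}

Let $D$ be a small geodesic ball about $o$, possibly with $o$ removed; in that case $o\in\partial D$. We consider solutions in $D$ under one of two conditions:
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
\item $n<3p$, and $u\ge c_0$ in $D$ for a fixed $c_0>0$;
\item $n>3p-2$, $R_g>0$ on $\overline D$, and $h\equiv0$ if $p\le2$.
\end{enumerate}
Constants in this section do not depend on $u$.

\subsection{Selection of peaks}

For $\xi\in D$ put $\mu_\xi=u(\xi)^{-1/a}$. Call $\xi$ a \emph{peak} if $B_{\mu_\xi}(\xi)\subset D$ and $u\le u(\xi)$ on this ball. Two peaks at distance less than $\max\{\mu_\xi,\mu_{\xi'}\}$ have the same height. Let $\Xi$ be a maximal set of peaks in which no two are that close. It is locally finite in $D$. Define
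\[
d(x)=\dist(x,\Xi\cup\partial D),\qquad
\sigma(\xi)=\dist\big(\xi,(\Xi\setminus\{\xi\})\cup\partial D\big)\ge\mu_\xi .
\]

\begin{lemma}\label{lem:select}
We have $u\le Cd^{-a}$ and $|\nabla u|\le Cu/d$, and the Harnack inequality holds on each ball $B_{d(x)/2}(x)$. Moreover $u\le Cu(\xi)$ on $B_{\sigma(\xi)/2}(\xi)$ for $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Suppose the first bound fails along solutions $u_j$. The doubling lemma \cite[Lemma 5.1]{PQS} gives points $x_j$ and radii $t_j=u_j(x_j)^{-1/a}$ such that $d(x_j)/t_j\to\infty$ and the rescalings of $t_j^au_j$ at $x_j$ are bounded on expanding balls. They converge to a bubble. So $u_j$ has a peak $\zeta_j$ with $\dist(\zeta_j,x_j)+\mu_{\zeta_j}\le Ct_j$. By maximality some point of $\Xi$ lies within $\mu_{\zeta_j}$ of $\zeta_j$. This contradicts $d(x_j)/t_j\to\infty$.

The potential $u^{q-p+1}-h$ is therefore $O(d^{-p})$, which gives the next two assertions. The last follows because $d=\dist(\cdot,\xi)$ on $B_{\sigma(\xi)/2}(\xi)$.
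\end{proof}

Suppose that $X$ is bounded and $|\sK|\le Cd^2$. Since $p\ge2$ or $h\equiv0$, Lemma \ref{lem:select} gives
\begin{equation}\label{errpt}
|\Err|\le Cd^{2-p}u^p .
\end{equation}
In case (A) this error is small. Let $B$ be a ball of radius $r$ on which $d\le r$, and suppose that $\int_Bd^{-s}\le C_sr^{n-s}$ for $0\le s<n$. We have $d^{2-p}u^p\le Cd^{2-a-p}u^{p-1}$. Since $a<2$, there is $s>n/p$ with $s(p+a-2)<n$. Its conjugate exponent is less than $n/(n-p)$. H\"older's inequality and \eqref{weakH} therefore give
\begin{equation}\label{errA}
\int_Bd^{2-p}u^p\le Cr^{2-a+n-p}\big(\inf_Bu\big)^{p-1}\le \frac C{c_0}\,r^{2-a}\big(r^a\inf_Bu\big)^p .
\end{equation}

\subsection{Decay away from a concentrating peak}

Fix $\eta\in(0,b-a)$, with $b-p\eta>2$ in case (B). Let $u_j$ be solutions, $\xi_j\in\Xi_j$ and $\mu_j=\mu_{\xi_j}$. Let $H_j(\rho)$ be $\rho^a$ times the mean of $u_j$ over $\partial B_\rho(\xi_j)$, taken in normal coordinates. Let $P_j(\rho)$ be the flux through this sphere for the radial field at $\xi_j$.

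\begin{lemma}\label{lem:decay}
Suppose that $t_j\to0$, $t_j\le\sigma(\xi_j)$ and $\mu_j/t_j\to0$. There are $L,\theta>0$ such that, for large $j$,
\begin{equation}\label{decay}
\rho H_j'(\rho)\le-(b-a-\eta)H_j(\rho)\qquad\text{for }L\mu_j\le\rho\le\theta t_j .
\end{equation}
If $\rho_j\le\theta t_j$ and $\rho_j/\mu_j\to\infty$, then
\begin{equation}\label{sign}
\begin{aligned}
P_j(\rho_j)&=o\big(H_j(\rho_j)^p\big)&&\text{in case \textup{(A)}},\\
P_j(\rho_j)&=\big(c_*R_g(\xi_j)+o(1)\big)\mu_j^2&&\text{in case \textup{(B)}}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The rescalings of $\mu_j^au_j$ at $\xi_j$ by $\mu_j$ converge to $\U$ in $C^1_{\rm loc}$. The logarithmic derivative of $\rho^a\U(\rho)$ tends to $a-b$. Choose $L$ so that it is less than $a-b+\eta/2$ for $\rho\ge L$. Let $s_j\le t_j/4$ be the largest radius such that the inequality in \eqref{decay} holds on $[L\mu_j,s_j]$. Then $s_j/\mu_j\to\infty$ and
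\begin{equation}\label{tail}
H_j(\rho)^p\le C(\mu_j/\rho)^{b-p\eta}\qquad\text{for }\mu_j\le\rho\le s_j .
\end{equation}

We first prove \eqref{sign} for $\rho_j\le s_j$. In case (A) it follows from \eqref{poh}, \eqref{errpt} and \eqref{errA}. In case (B), the Harnack inequality and \eqref{tail} show that $\mu_j^{-2}d^{2-p}u_j^p\,dv_g$ on $B_{\rho_j}(\xi_j)$ is dominated, after rescaling by $\mu_j$, by
\[
C|y|^{2-p}(1+|y|)^{-p(b-\eta)}\,dy .
\]
This is integrable because $b-p\eta>2$. The terms of $\Err$ containing $h$ occur only if $p>2$, and their integral is then $O(\rho_j^{p-2}\mu_j^2)$. Dominated convergence and Lemma \ref{lem:curv} give \eqref{sign}.

It remains to exclude $s_j/t_j\to0$. In that case, rescale by $s_j$ and divide $u_j$ by its mean at radius $s_j$. Since $H_j(s_j)\to0$, the limit is $p$-harmonic in $\R^n\setminus\{0\}$. So it equals $\alpha_0+\alpha_1|y|^{-b}$ with $\alpha_0+\alpha_1=1$. Equality holds in \eqref{decay} at $s_j$, which gives $\alpha_0=\eta/b\in(0,1)$. By Lemma \ref{lem:harm}(i) and \eqref{fluxlimit}, $P_j(s_j)\le-cH_j(s_j)^p$. This contradicts \eqref{sign}.
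\end{proof}

\subsection{Limits containing a peak}

Rescale solutions $u_j$ at points $x_j$ by $t_j\to0$. Suppose that the rescaled sets $\Xi_j\cup\partial D$ converge locally to a closed countable set $\Sigma$ with at least two points. Call $z\in\Sigma$ a \emph{peak point} if it is the limit of points $\xi_j\in\Xi_j$ with $\sigma(\xi_j)\ge ct_j$. Let $\Sigma_0$ be the set of the other points of $\Sigma$, and assume that it has at most one element.

\begin{lemma}\label{lem:limit}
One of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The rescalings of $t_j^au_j$ converge in $C^1_{\rm loc}(\R^n\setminus\Sigma_0)$ to a positive solution, and every peak point is a critical point of this solution.
\item There is exactly one peak point $z$, and $\mu_{\xi_j}/t_j\to0$ for the corresponding peaks. There are $m_j>0$ with $t_j^am_j\to0$ such that the rescalings of $u_j/m_j$ converge to $|y-z|^{-b}$ in $C^1_{\rm loc}(\R^n\setminus\Sigma)$.
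\end{enumerate}
\end{lemma}

\begin{proof}
At each peak point $\mu_{\xi_j}\le\sigma(\xi_j)\le Ct_j$, because $\Sigma$ has another point. Say that the point \emph{concentrates} if $\mu_{\xi_j}/t_j\to0$. If no peak point concentrates, then (i) follows from Lemma \ref{lem:select}.

Suppose that one does. By \eqref{tail} and Harnack chains, the rescalings of $t_j^au_j$ tend to zero locally uniformly off $\Sigma$. Then every peak point concentrates, since otherwise the Harnack inequality would bound $t_j^au_j$ from below near it. Divide $u_j$ by its value at a fixed point of the rescaled domain off $\Sigma$. The limit $W$ is positive and $p$-harmonic off $\Sigma$. By \eqref{decay}, it is unbounded near every peak point $z$. By \eqref{sign} and \eqref{fluxlimit}, $\mathcal P_0(W;z)\ge0$. Lemma \ref{lem:harm}(ii) gives $W=\kappa|y-z|^{-b}$, so $z$ is unique.
\end{proof}

\begin{proposition}[Separation]\label{prop:sep}
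There is $c>0$ such that $\sigma(\xi)\ge c\dist(\xi,\partial D)$ for all $\xi\in\Xi$.
\end{proposition}

\begin{proof}
Otherwise apply the doubling lemma to the function $1/\sigma$ on $\Xi_j$. It gives $\xi_j\in\Xi_j$, $t_j=\sigma(\xi_j)$ and $L_j\to\infty$ such that $\dist(\xi_j,\partial D)\ge2L_jt_j$ and $\sigma\ge t_j/2$ on $\Xi_j\cap B_{L_jt_j}(\xi_j)$. Rescale at $\xi_j$ by $t_j$. Then $\Sigma_0$ is empty and there are at least two peak points. So alternative (i) of Lemma \ref{lem:limit} holds. The limit is an entire solution with two critical points, contrary to Theorem \ref{thm:flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
It suffices to bound the solutions near a given point $o$. Suppose that $u_j(x_j)\to\infty$ and $x_j\to o$. Work in a small ball $D$ about $o$, where (B) holds. Lemma \ref{lem:select} and Proposition \ref{prop:sep} give $\xi_j\in\Xi_j$ with $\sigma(\xi_j)\ge c$ and $\mu_j\to0$. Choose $\eps>0$ with $(1-\eps)(b-p\eta)>2$, and apply Lemma \ref{lem:decay} with $t_j=\mu_j^\eps$. We obtain
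\[
c\mu_j^2\le P_j(\theta t_j)\le CH_j(\theta t_j)^p\le C\mu_j^{(1-\eps)(b-p\eta)},
\]
which is impossible. The $C^{1,\alpha}$ bound follows from the $L^\infty$ bound.
\end{proof}

\section{Classification of isolated singularities}\label{sec:class}

Let $u$ be as in Theorem \ref{thm:main}. On a small punctured ball $D$, condition (A) holds if $n<3p$, and (B) holds otherwise. Constants may now depend on $u$. We prove the following dichotomy.

\begin{proposition}\label{prop:dich}
Either the singularity is removable, or $c|x|^{-a}\le u\le C|x|^{-a}$ near $o$.
\end{proposition}

\subsection{A vector field adapted to the peaks}

By Proposition \ref{prop:sep}, $\sigma(\xi)\ge c|\xi|$ near $o$. Hence each dyadic annulus contains a bounded number of points of $\Xi$, and
\begin{equation}\label{dint}
\int_{B_r}d^{-s}\le C_sr^{n-s},\qquad0\le s<n .
\end{equation}

Let $X^0$ be the radial field at $o$, and let $\sK^0$ be its tensor. At $\xi\in\Xi$ we have $|\sK^0|\le C|\xi|^2$ and $|\nabla\sK^0|\le C|\xi|$. In normal coordinates $y$ at $\xi$, use \eqref{Y} to choose a polynomial field whose symmetric gradient is minus the affine Taylor polynomial of $\sK^0$. Multiply it by a cutoff that equals one for $|y|\le c'|\xi|$ and vanishes for $|y|\ge2c'|\xi|$. Here $c'$ is so small that the supports are disjoint. Call the result $Y_\xi$, and set
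\[
X=X^0+\sum_{\xi\in\Xi}Y_\xi .
\]
Then $X=X^0+O(|x|^3)$, and the tensor of $X$ satisfies $|\sK|\le Cd^2$. Moreover,
\begin{equation}\label{Kxi}
\sK=\sK_2(y)+o(1)|y|^2\qquad\text{for }|y|\le c'|\xi|,\ \text{as }\xi\to o,
\end{equation}
where $\sK_2$ is the quadratic part of $\sK^0$ at $o$.

Let $P(r)$ be the flux through $\partial B_r$ for this field. By \eqref{errpt} and Lemma \ref{lem:select}, $|\Err|\le Cd^{2-n}$. So by \eqref{dint} the limit $P_*=\lim_{r\to0}P(r)$ exists, and
\begin{equation}\label{Pr}
P(r)=P_*+\int_{B_r}\Err .
\end{equation}

\subsection{The three types of limits}

Put $m(r)=\min_{\partial B_r}u$ and $H(r)=r^am(r)$. Let $t_j\to0$, and rescale at $o$ by $t_j$. The limit set $\Sigma$ consists of $0$ and of peak points. If $\Sigma\neq\{0\}$, apply Lemma \ref{lem:limit}. If $\Sigma=\{0\}$, apply Lemmas \ref{lem:select} and \ref{lem:harm}(i). We find that a subsequence is of one of three types.
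\begin{enumerate}[label=\textup{\Roman*.},leftmargin=*]
\item $H(t_j)\ge c$, and the rescalings of $t_j^au$ converge in $C^1_{\rm loc}(\R^n\setminus\{0\})$ to a positive solution $U$ with $\mathcal P_1(U;0)=P_*$.
\item $H(t_j)\to0$, there is one peak point $z\ne0$, and the rescalings of $u/m(t_j)$ converge to $\kappa|y-z|^{-b}$ off $\{0,z\}$.
\item $H(t_j)\to0$, $\Sigma=\{0\}$, and the rescalings of $u/m(t_j)$ converge to $\alpha_0+\alpha_1|y|^{-b}$ off $0$.
\end{enumerate}
In all three cases the minima over spheres about $0$ converge to those of the limit, locally uniformly in the radius. In type II this holds because, by \eqref{weakH}, the normalized functions are at least $c\eps^{-b}$ on $B_\eps(z)$ for large $j$. The same fact justifies the normalization by $m(t_j)$.

If $\liminf_{r\to0}H(r)>0$, only type I occurs. This gives the two-sided bound in Proposition \ref{prop:dich}.

For the rest of this section assume that $\liminf_{r\to0}H(r)=0$. Then some sequence is of type II or III, and \eqref{fluxlimit} gives $P_*=0$. By Theorem \ref{thm:flat}, every limit of type I is therefore a bubble. Define
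\[
J(r)=H(r)^p\ \text{ in case (A)},\qquad J(r)=r^2H(r)^p\ \text{ in case (B)}.
\]
We call the limit of $s\mapsto J(st_j)/J(t_j)$ the \emph{profile}. The spherical minima of the three limits are, up to constants,
\[
\big(1+c(s+|y_0|)^{p'}\big)^{-a},\qquad(s+|z|)^{-b},\qquad\alpha_0+\alpha_1s^{-b}.
\]
Regard the logarithm of the profile as a function of $\log s$. Recall that $b>2$ in case (B).
\begin{itemize}[leftmargin=*]
\item In types I and II it is strictly concave. Its slope is positive near $-\infty$ and negative near $+\infty$.
\item In type III it is convex. Its slope near $-\infty$ is negative unless $\alpha_1=0$. It is linear with nonzero slope if $\alpha_0\alpha_1=0$, and strictly convex otherwise.
\end{itemize}

\subsection{Exclusion of necks}

A dyadic radius $r=2^{-k}$ is a \emph{neck} if $J(r)\le J(2r)$ and $J(r)<J(r/2)$.

\begin{lemma}\label{lem:necks}
There are only finitely many necks.
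\end{lemma}

\begin{proof}
Suppose that the necks form a sequence $s_1>s_2>\cdots$. By the shape of the profiles, each convergent subsequence is of type III with $\alpha_0\alpha_1>0$. Lemma \ref{lem:harm}(i) and \eqref{fluxlimit} give
\begin{equation}\label{neckneg}
P(s_i)\le-cH(s_i)^p<0\qquad\text{for large }i .
\end{equation}
In case (A), \eqref{Pr}, \eqref{errpt} and \eqref{errA} give $|P(s_i)|\le Cs_i^{2-a}H(s_i)^p$. This contradicts \eqref{neckneg}.

In case (B), let $\Omega_i=B_{s_i}\setminus B_{s_{i+1}}$. We claim that
\begin{equation}\label{block}
\int_{\Omega_i}\Err>0\qquad\text{for large }i .
\end{equation}
Then $P(s_{i+1})<P(s_i)<0$ for all large $i$, contrary to $P_*=0$.

On the dyadic radii between $s_{i+1}$ and $s_i$, the function $J$ first increases and then decreases. Let $r_i$ be a radius where it is largest. The sequence $r_i$ is of type I or II. In particular, $s_i/r_i$ and $r_i/s_{i+1}$ tend to infinity.

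Now let $t_i\in[s_{i+1},s_i]$ be dyadic, with $|\log(t_i/r_i)|\to\infty$. Such a sequence is of type III. Indeed, in types I and II every fixed window around $t_i$ is eventually free of necks, and $J$ both increases and decreases in a large window. This would contradict its monotonicity on each side of $r_i$.

A profile of type III is comparable to the maximum of two powers of $s$ with nonzero exponents. If it is monotone over $N$ dyadic steps, it changes by a factor at least $4$ over these steps, where $N=N(n,p)$. Hence there is $L_0$ with the following property for all large $i$. In the part of $\Omega_i$ outside $\{r_i/L_0<|x|<L_0r_i\}$ we have $d\ge c|x|$, and $J$ loses a factor $2$ in every $N$ dyadic steps away from $r_i$. There the integral of $d^{2-p}u^p$ over a dyadic annulus is comparable to $J$. Summing, we obtain for $L\ge L_0$
\begin{equation}\label{outside}
\int_{\Omega_i\setminus\{r_i/L<|x|<Lr_i\}}|\Err|\le\eps(L)J(r_i),\qquad\eps(L)\to0\ \text{ as }L\to\infty .
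\end{equation}

Suppose that $r_i$ is of type I, with limit a bubble $U$ of width $\mu$. Then $J(r_i)\le Cr_i^2$. The rescaled tensors $r_i^{-2}\sK$ converge to $\sK_2$ plus the symmetric gradient of a compactly supported field. This field comes from the peak point, of which there is at most one. Since $\sT(U)$ is divergence free, the field does not contribute. The terms containing $h$ are $O(r_i^p)=o(r_i^2)$ on each fixed annulus. Lemma \ref{lem:curv} and \eqref{outside} give
\[
r_i^{-2}\int_{\Omega_i}\Err\longrightarrow c_*R_g(o)\mu^2>0 .
\]

Suppose that $r_i$ is of type II, with peak $\xi_i$ of width $\mu_i\ll r_i$. By \eqref{Kxi}, the proof of \eqref{sign} applies to our field $X$. For a small fixed $\theta$ it gives
\[
\int_{B_{\theta r_i}(\xi_i)}\Err=\big(c_*R_g(o)+o(1)\big)\mu_i^2 .
\]
By \eqref{outside} and the Harnack inequality, the rest of $\Omega_i$ contributes $O(J(r_i))$. By \eqref{tail},
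\[
J(r_i)\le Cr_i^2(\mu_i/r_i)^{b-p\eta}=o(\mu_i^2).
\]
This proves \eqref{block} in both cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dich}]
Since $\liminf_kJ(2^{-k})=0$, there are arbitrarily large $k$ with $J(2^{-k})\le J(2^{1-k})$. By Lemma \ref{lem:necks}, the sequence $J(2^{-k})$ is nonincreasing from some index on. So every profile along dyadic radii is nondecreasing on $2^{\mathbb Z}$. This leaves only type III with $\alpha_1=0$, that is, the constant limit. Hence $|x||\nabla u|/u\to0$ as $x\to o$.

Integrating along rays gives $u+|x||\nabla u|\le C_\delta|x|^{-\delta}$ for every $\delta>0$. Taking $\delta$ small and cutting off near $o$, we see that $u$ belongs to $W^{1,p}$ and solves \eqref{eq} across $o$. The potential $u^{q-p+1}-h$ lies in $L^s$ for some $s>n/p$. Therefore $u$ is bounded, and hence $C^{1,\alpha}$.
\end{proof}

\section{Convergence to a single Fowler solution}\label{sec:asym}

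Assume the two-sided bound. We complete the proof of Theorem \ref{thm:main} by the cylinder argument of \cite[Section 6]{Yang}, keeping track of the errors from $g$ and $h$. Put
\[
v(t,\theta)=e^{at}u(\exp_o(e^t\theta)),\qquad \mathcal Dv=(v_t-av,\nabla_\theta v),\qquad\mathcal A(\zeta)=|\zeta|^{p-2}\zeta .
\]
For $t\ll0$, the function $v$ is bounded in $C^{1,\alpha}$ and bounded away from zero. In normal coordinates $g=g_{\rm Eucl}+O(|x|^2)$. Hence, for all test functions $\phi$,
\begin{equation}\label{cyl}
\int\big(\mathcal A(\mathcal Dv)\cdot\mathcal D\phi-v^q\phi\big)=\int(F\cdot\mathcal D\phi+f\phi),\qquad|F|+|f|\le Ce^{2t},
\end{equation}
with $F$ and $f$ continuous. By \eqref{poh}, the flux for the radial field through $\partial B_{e^t}$ is $\omega E+O(e^{2t})$ for a constant $E$.

By Theorem \ref{thm:flat}, every limit of translates of $v$ toward $t=-\infty$ is a translate of the Fowler profile $V$ with $\mathcal H=E$. If $V$ is constant, we are done. Otherwise, on intervals of any fixed length far to the left, $v$ is $C^1$-close to some translate of $V$. In particular $av-v_t\ge c>0$ for $t\ll0$, so $\mathcal A$ is smooth at all the arguments used below.

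Let $\langle\cdot\rangle$ denote the spherical mean. Put $\bar v=\langle v\rangle$, $w=v-\bar v$ and
\[
\eps(t)=\langle w^2+w_t^2+|\nabla_\theta w|^2\rangle+e^{2t}.
\]
Then $\eps(t)\to0$ as $t\to-\infty$. Define
\[
Q(\psi,\phi)=\int\!\!\int_0^1\Big(D\mathcal A(\mathcal D\bar v+s\mathcal Dw)\mathcal D\psi\cdot\mathcal D\phi-q(\bar v+sw)^{q-1}\psi\phi\Big)\,ds .
\]
If $\langle\phi\rangle\equiv0$, the left side of \eqref{cyl} vanishes when $v$ is replaced by $\bar v$. So it equals $Q(w,\phi)$.

By \cite[Lemma 6.1]{Yang}, the form obtained by putting $\bar v=V$ and $w=0$ in $Q$ is coercive in $H^1$ on functions with $\langle\phi\rangle\equiv0$. A slowly varying partition of unity in $t$ transfers this bound to $Q$, for such functions supported in $t\ll0$. This is \cite[Lemma 6.2]{Yang}, whose proof uses only the local $C^1$-closeness stated above. Testing \eqref{cyl} with $\chi(t)^2w$ now gives
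\[
\|\chi w\|_{H^1}^2\le C\int\chi'^2w^2+C\int_{\operatorname{supp}\chi}e^{2t}
\]
for cutoffs $\chi$ with bounded derivative. Let the left transition of $\chi$ move to $-\infty$ and widen. Since $w$ is bounded, we find that $\eps$ is integrable near $-\infty$.

Let $Z$ be the spherical mean of the $t$-component of $F-\mathcal A(\mathcal Dv)$. Test functions depending only on $t$ give $Z'=\langle v^q+f\rangle-aZ$. Expand this identity, the definition of $Z$, and the flux to second order in $w$. The linear terms have mean zero, so
\[
\bar v'=a\bar v-Z^{1/(p-1)}+O(\eps),\qquad Z'=\bar v^q-aZ+O(\eps),\qquad\mathcal H(\bar v,Z)=E+O(\eps).
\]
Near the periodic orbit there are smooth coordinates $(\mathcal H,\vartheta)$ in which \eqref{fowler} reads $\mathcal H'=0$, $\vartheta'=T(E)/T(\mathcal H)$. Here $T(\cdot)$ is the period and $\vartheta\in\R/T(E)\mathbb Z$. Along $(\bar v,Z)$ we therefore have $\vartheta'=1+O(\eps)$. So $\vartheta(t)-t$ converges as $t\to-\infty$, and $\bar v(t)-V(t+\tau)\to0$ for some $\tau$. Since $w\to0$ uniformly and $\min V>0$, Theorem \ref{thm:main} follows. \qed

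\section{Counterexamples above the critical dimension}\label{sec:counter}

Throughout this section $n>3p$ and $h\equiv0$. Let $S$ be the sharp Euclidean Sobolev constant, so that $S\|w\|_{p^*}^p\le\|\nabla w\|_p^p$. We call $\int u^{p^*}$ the \emph{mass} of $u$. A bubble has mass $\beta=S^{n/p}$.

For $\lambda\ge1$, consider on $\R^n\setminus\{0\}$ the cone metric
\[
g_\lambda=dr^2+\lambda^2r^2g_{\Sn}.
\]
It is flat for $\lambda=1$ and has negative scalar curvature for $\lambda>1$. The function $u_0=a^ar^{-a}$ solves \eqref{eq} for every $\lambda$, and it has no critical points. The main step is the following.

\begin{proposition}\label{prop:one}
For every $\xi\ne0$ there are $\lambda_j\downarrow1$ and solutions $u_j$ of \eqref{eq} for $g_{\lambda_j}$, defined in a fixed ball about $\xi$, with two properties. They converge smoothly to $u_0$ on compact subsets not containing $\xi$, and they are unbounded in every neighborhood of $\xi$.
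\end{proposition}

\subsection{A dilation-periodic problem}

Fix a small $T>0$ and let
\[
\mathcal X=\{u\in W^{1,p}_{\rm loc}(\R^n\setminus\{0\}):u(e^Tx)=e^{-aT}u(x)\}.
\]
Integrals are taken with respect to $g_\lambda$ over a fundamental domain of the dilation. Put
\[
E_\lambda(u)=\int|\nabla u|^p,\qquad I_\lambda(u)=\frac1pE_\lambda(u)-\frac1{p^*}\int u_+^{p^*}.
\]
In the variables $t=\log r$ and $v=r^au$, the space $\mathcal X$ is $W^{1,p}((\R/T\mathbb Z)\times\Sn)$. Convexity gives $\int|v_t-av|^p\ge a^p\int|v|^p$, so $E_\lambda^{1/p}$ is an equivalent norm. Nonzero critical points of $I_\lambda$ are positive solutions of \eqref{eq}. The mass of $u_0$ is $\gamma_\lambda=a^n\lambda^{n-1}\omega T$.

We take $T$ so small that $\gamma_1<\beta$, that $(p-1)(2\pi/T)^2>n-p$, and that no nonconstant Fowler profile has period $T$. The last condition can be met because the orbits of \eqref{fowler} have bounded speed and surround the equilibrium. An orbit of small period would stay near the equilibrium, where the system is Lipschitz and periods are bounded below. By Theorem \ref{thm:flat}, $u_0$ is then the only positive solution in $\mathcal X$ for $\lambda=1$.

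We use Struwe's compactness theorem \cite{Struwe}, proved for the $p$-Laplacian in \cite{Saintier,MW}, in the following form.

\medskip\noindent
(PS) \emph{If $\lambda_j\to\lambda$, $I_{\lambda_j}(u_j)\to c$ and $I'_{\lambda_j}(u_j)\to0$, then a subsequence converges weakly to a nonnegative solution $u$, and $nc=\int u^{p^*}+\ell\beta$ for an integer $\ell\ge0$. The lost mass $\ell\beta$ is carried by at most $\ell$ points, and the convergence is strong away from them.}

\medskip\noindent
The statement is local, so the periodicity causes no difficulty. The difference $u_j-u$ concentrates at finitely many points. After multiplication by a cutoff near one of them, it is, in normal coordinates, a Palais--Smale sequence for the Euclidean functional whose negative part tends to zero. Theorem 1.2 of \cite{MW} applies to it, and each bubble has mass $\beta$ by Theorem \ref{thm:flat}. If the $u_j$ are solutions, then Moser iteration and the $C^{1,\alpha}$ estimates turn strong convergence into $C^1_{\rm loc}$ convergence.

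\begin{lemma}\label{lem:ground}
There are $\lambda_0>1$ and $\eps_0>0$ with the following properties for $1\le\lambda\le\lambda_0$. We have $\gamma_\lambda+\eps_0<\beta$, and $u_0$ is the only positive solution in $\mathcal X$ of mass at most $\gamma_\lambda+\eps_0$. Moreover,
\begin{equation}\label{ground}
E_\lambda(u)\ge\gamma_\lambda^{p/n}\|u\|_{p^*}^p\qquad(u\in\mathcal X),
\end{equation}
and for $u\ge0$ equality holds only for multiples of $u_0$.
\end{lemma}

\begin{proof}
Let $u_j$ be positive solutions with $\lambda_j\to1$ and mass at most $\gamma_1+o(1)$. Their masses are bounded below by the Sobolev inequality. By (PS) they converge strongly to a nonzero solution, which must be $u_0$. Since $\nabla u_0\neq0$, the convergence is smooth.

In the cylinder variables, the linearized operator at $u_0$ for $\lambda=1$ is a positive multiple of
\[
-(p-1)\partial_t^2-\Delta_{\Sn}-(n-p).
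\]
It has trivial kernel, by the choice of $T$ and because $n-1>n-p$. The implicit function theorem gives $u_j=u_0$ for large $j$. This proves uniqueness.

The infimum $Q$ of $E_\lambda(u)/\|u\|_{p^*}^p$ satisfies $Q\le\gamma_\lambda^{p/n}<S$. So it is attained \cite{Lions}. A multiple of any nonnegative minimizer is a solution of mass $Q^{n/p}\le\gamma_\lambda$, and therefore equals $u_0$.
\end{proof}

\subsection{A Sobolev inequality in negative scalar curvature}

The next lemma is the only place where $n>3p$ enters in an essential way.

\begin{lemma}\label{lem:sob}
Let $B$ be a sufficiently small ball about a point of negative scalar curvature. Let $0\le w_j\in W^{1,p}_0(B)$ satisfy $\int w_j^{p^*}\to\beta$ and $|\{w_j>0\}|\to0$. Then for every $\Lambda>0$ and all large $j$,
\[
\int|\nabla w_j|^p\ge S\|w_j\|_{p^*}^p+\Lambda\int_{\{w_j>1\}}w_j^q .
\]
\end{lemma}

\begin{proof}
Druet \cite{Druet02} proved that if $R_g(\xi)<n(n-1)K$, then every domain in a small ball about $\xi$ has larger perimeter than the ball of the same volume in the space form of curvature $K$. We may take $K<0$. The coarea formula then gives
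\[
\int|\nabla w_j|^p\ge\int_{\R^n}(1+\kappa|y|^2)|\nabla w|^p\,dy,
\]
where $w$ is the Euclidean decreasing rearrangement of $w_j$, and $\kappa>0$ is fixed.

Put $\m=\int_{\{w>1\}}w^q$. It tends to zero by H\"older's inequality. If the lemma fails, then $\m>0$ and
\begin{equation}\label{fail}
\int|\nabla w|^p-S\|w\|_{p^*}^p\le\Lambda\m,\qquad\kappa\int|y|^2|\nabla w|^p\le\Lambda\m .
\end{equation}
Constants below may depend on $\Lambda$. For $\ell\ge1$ let $e(\ell)=\int_{\{w<\ell\}}|\nabla w|^p$. The Sobolev inequality for $(w-\ell)_+$ and \eqref{fail} give
\[
e(\ell)\le\Lambda\m+C\int\big(w^{p^*}-(w-\ell)_+^{p^*}\big)\le C\ell\m+C\int_{\{w\le1\}}w^{p^*}.
\]
The last integral is at most $|\{w>0\}|^{p/n}\|\min\{w,1\}\|_{p^*}^p=o(1)e(1)$. Thus $e(\ell)\le C\ell\m$, and so $\int\min\{w,\ell\}^{p^*}\le C(\ell\m)^{p^*/p}$. Summing over dyadic levels, we obtain
\[
\int_{\{1<w\le\ell\}}w^q\le C\m(\ell\m)^{p^*/p-1}.
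\]
For $\ell=\eps/\m$ with $\eps$ small and fixed, this is at most $\m/2$. Also $\int_{\{w>L/\m\}}w^q\le\m/4$ for $L$ large and fixed. Hence the set $\{\eps/\m<w\le L/\m\}$ carries at least $\m/4$ of the integral of $w^q$, and its volume is at least $c\m^{p^*}$.

It follows that $w>\eps/\m$ on a ball of radius $\varrho=c\m^{1/a}$. H\"older's inequality along a ray now gives
\[
\int|y|^2|\nabla w|^p\ge c\,(\eps/\m)^p\varrho^{\,n+2-p}\ge c\,\m^{2/a}.
\]
Since $a>2$ and $\m\to0$, this contradicts \eqref{fail}.
\end{proof}

\subsection{An energy barrier}

For $u\in\mathcal X$ define
\[
\mathcal M_1(u)=\int u_+^{p^*},\qquad\mathcal M_2(u)=\int(u-6u_0)_+^{p^*},\qquad\mathcal M_3(u)=\int u_0(u-6u_0)_+^q .
\]
For a bubble placed on $u_0$, these measure the total mass, the mass of the bubble, and its width. Let
\[
\mathcal L_\delta=\{\mathcal M_1=\gamma_\lambda+\beta,\ \mathcal M_2=\beta,\ \mathcal M_3=\delta\},\qquad c_\lambda=\frac{\gamma_\lambda+\beta}n .
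\]

\begin{lemma}\label{lem:barrier}
Fix $\lambda\in(1,\lambda_0]$. For all small $\delta>0$ we have $I_\lambda\ge c_\lambda+\delta/p$ on $\mathcal L_\delta$.
\end{lemma}

\begin{proof}
We omit the index $\lambda$. The claim is that $E\ge\gamma+\beta+\delta$ on $\mathcal L_\delta$. Suppose that $\delta_j\to0$, $u_j\in\mathcal L_{\delta_j}$ and $E(u_j)<\gamma+\beta+\delta_j$. Passing to positive parts, we may assume $u_j\ge0$.

\medskip\noindent\emph{The limit.}
The weak limit $u_\infty$ is at most $6u_0$, since $\delta_j\to0$. By the constraints and Lions' lemma \cite{Lions}, the lost mass consists of atoms $\nu_l$ with $\sum\nu_l=\beta$, and $u_\infty$ has mass $\gamma$. The same lemma and \eqref{ground} give
\[
\gamma+\beta\ge E(u_\infty)+S\sum\nu_l^{p/p^*}\ge\gamma+\beta .
\]
Hence $u_\infty=u_0$ and there is a single atom, at a point $\xi$. Choose a small ball $B$ about $\xi$ as in Lemma \ref{lem:sob}, and a fundamental domain containing it. Choose a smooth $\Theta\in\mathcal X$ that is constant on $B$ and satisfies $2u_0\le\Theta\le3u_0$. Write $u=u_j$ and $A_\tau=\{u>\tau\Theta\}$. Then $|A_1|\to0$, while $|A_2|>0$ because $\mathcal M_2(u)>0$.

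\medskip\noindent\emph{Choice of a level.}
Fix $\Lambda\ge1$. For large $j$ there is $\tau\in[1,2)$ with
\begin{equation}\label{level}
\int_{A_\tau\setmin A_2}|\nabla u|^p\ge\Lambda|A_\tau| .
\end{equation}
Otherwise put $\tau_i=2-2^{-i}$ and apply the Sobolev inequality to $\min\{(u-\tau_i\Theta)_+,2^{-i-1}\Theta\}$. This gives
\[
|A_{\tau_{i+1}}|\le C_\Lambda2^{ip^*}|A_{\tau_i}|^{p^*/p}.
\]
Since $|A_1|\to0$, De Giorgi's iteration would yield $|A_2|=0$.

\medskip\noindent\emph{Splitting the energy.}
Let $\zeta$ be a smooth cutoff, equal to $0$ near $\xi$ and to $1$ outside $\frac12B$. Put $\psi=\zeta^k$, with $k$ large and fixed. Define
\[
\underline u=\min\{u,\tau\Theta\},\qquad v=(u-2\Theta)_+,\qquad w=(1-\psi^p)v\in W^{1,p}_0(B),
\]
\[
\m=\int_{\{w>1\}}w^q,\qquad\mathcal E=|A_\tau|+\m,\qquad N=\|\psi v\|_{p^*}^p,\qquad G=\int\psi^p|\nabla v|^p .
\]
Both $\mathcal E$ and $N$ tend to zero. Constants below do not depend on $\Lambda$. From $v\le w+\psi v$ we get
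\begin{equation}\label{vq}
\int_{A_\tau}(1+v^q)\le C\mathcal E+o(N).
\end{equation}
Since $|\nabla\psi|\le C\psi^{1-1/k}$, Young's inequality gives $|\nabla\psi|^pv^p\le C(\psi v)^{p^*}+Cv^s$, with $0<s\le q$ if $k$ is large. Hence
\[
\int|\nabla\psi|^pv^p\le C\mathcal E+o(N),\qquad G\ge cN-C\mathcal E-o(N),
\]
where the second bound uses the Sobolev inequality for $\psi v$. By convexity,
\[
|\nabla w|^p\le(1-\psi^p)|\nabla v|^p+p^p|\nabla\psi|^pv^p .
\]
On $A_2\cap B$ we have $\nabla u=\nabla v$. On $A_2\setminus B$ we have $|\nabla u|^p\ge2^{1-p}|\nabla v|^p-C$. Combining these facts with \eqref{level}, we obtain
\begin{equation}\label{split}
E(u)\ge E(\underline u)+E(w)+\Lambda|A_\tau|+cN-C\mathcal E-o(N).
\end{equation}

\medskip\noindent\emph{Splitting the mass.}
The functions $u^{p^*}-\underline u^{p^*}$, $v^{p^*}$ and $(u-6u_0)_+^{p^*}$ vanish outside $A_\tau$. On $A_\tau$ they differ from one another by $O(1+v^q)$. Moreover, by H\"older's inequality,
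\[
0\le\int(v^{p^*}-w^{p^*})\le C\int\psi^pv^{p^*}\le CN\Big(\int_{\{\psi>0\}}v^{p^*}\Big)^{p/n}=o(N).
\]
So the constraints and \eqref{vq} give
\[
\int\underline u^{p^*}=\gamma+O(\mathcal E)+o(N),\qquad\int w^{p^*}=\beta+O(\mathcal E)+o(N),\qquad\delta_j\le C\mathcal E+o(N).
\]
Apply \eqref{ground} to $\underline u$ and Lemma \ref{lem:sob} to $w$ in \eqref{split}. For large $j$ this yields
\[
E(u)\ge\gamma+\beta+(\Lambda-C)\mathcal E+\tfrac c2N .
\]
If $\Lambda$ is chosen large, the right side is at least $\gamma+\beta+\delta_j$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}

Fix a small ball $B$ about a point $\xi$, and put $c_1=\frac14\inf_Bu_0$. Let $U_\mu=\mu^{-a}\U(\dist_{g_\lambda}(\cdot,\xi)/\mu)$. For $s,t\in[\frac12,2]$ and small $\mu$, define $f=f(s,t,\mu)\in\mathcal X$ by
\[
f=\max\{su_0,\ tU_\mu+c_1\}\quad\text{in }B,
\]
and $f=su_0$ in the rest of the fundamental domain. The set $A$ where $f>su_0$ lies between two balls about $\xi$ with radii comparable to $\mu^{1/p}$. As $\mu\to0$ we have, uniformly in $s$, $t$ and $\lambda$,
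\begin{equation}\label{test}
\begin{gathered}
I_\lambda(f)\to\Big(\frac{s^p}p-\frac{s^{p^*}}{p^*}\Big)\gamma_\lambda+\Big(\frac{t^p}p-\frac{t^{p^*}}{p^*}\Big)\beta,\\
\mathcal M_1(f)\to s^{p^*}\gamma_\lambda+t^{p^*}\beta,\qquad\mathcal M_2(f)\to t^{p^*}\beta,\qquad0<\mathcal M_3(f)\to0 .
\end{gathered}
\end{equation}
The limiting energy has a strict maximum $c_\lambda$ at $s=t=1$.

For $\lambda=1$ we can say more. Clearly $E_1(f)\le s^p\gamma_1+t^p\beta$. Next,
\[
|A|+\int_{\R^n\setminus A}U_\mu^{p^*}\le C\mu^{a+1},\qquad\int_AU_\mu^q\ge c\mu^a .
\]
Since $(tU_\mu+c_1)^{p^*}\ge(tU_\mu)^{p^*}+p^*c_1(tU_\mu)^q$, it follows that
\begin{equation}\label{gain}
I_1(f)\le\frac{\gamma_1+\beta}n-c\mu^a+C\mu^{a+1}.
\end{equation}

Let $0<\eps<\eps_0/n$. We choose the parameters in the following order.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Take $\mu_1$ so small that $I_\lambda(f)\le c_\lambda+\eps$ for $\mu\le\mu_1$, with $I_\lambda(f)<c_\lambda$ if $s$ or $t$ lies in $\{\frac12,2\}$. We also require that $\mathcal M_1-\mathcal M_2-\gamma_\lambda$ has the sign of $s-1$ for $s\in\{\frac12,2\}$, and that $\mathcal M_2-\beta$ has the sign of $t-1$ for $t\in\{\frac12,2\}$.
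\item By \eqref{gain}, after decreasing $\mu_1$, take $\lambda\in(1,\lambda_0]$ with $\lambda<1+\eps$ and so close to $1$ that $I_\lambda(f)<c_\lambda$ for $\mu=\mu_1$.
\item Take $\delta<\eps$ as in Lemma \ref{lem:barrier}, with $\mathcal M_3(f)>\delta$ for $\mu=\mu_1$.
\item Take $\mu_0<\mu_1$ such that $\mathcal M_3(f)<\delta$ and $I_\lambda(f)<c_\lambda+\delta/p$ for $\mu=\mu_0$.
\end{enumerate}
On the box $[\frac12,2]^2\times[\mu_0,\mu_1]$, consider the map
\[
(\mathcal M_1-\mathcal M_2-\gamma_\lambda,\ \mathcal M_2-\beta,\ \mathcal M_3-\delta)\circ f .
\]
Each component has opposite signs on the corresponding pair of faces, so the map has degree one. On the boundary of the box, $I_\lambda(f)<c_\lambda+\delta/p$. By Lemma \ref{lem:barrier}, a deformation of $f$ that does not increase $I_\lambda$ creates no zero on the boundary. Hence every such deformation still meets $\mathcal L_\delta$, and its maximal energy is at least $c_\lambda+\delta/p$. The deformation lemma gives a Palais--Smale sequence at some level $c\in(c_\lambda,c_\lambda+\eps]$.

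Apply (PS) to this sequence. If $\ell=1$, the weak limit has mass in $(\gamma_\lambda,\gamma_\lambda+\eps_0]$, which Lemma \ref{lem:ground} excludes. If $\ell\ge2$, its mass would be negative. So $\ell=0$, and we obtain a positive solution of mass $nc$.

Now let $\eps\to0$. We get solutions $u_j$ with $\lambda_j\downarrow1$ and mass tending to $\gamma_1+\beta$. Apply (PS) once more. The weak limit is $0$ or $u_0$. Since $0<\gamma_1<\beta$, it is $u_0$, and $\ell=1$. So the $u_j$ are unbounded near exactly one point of the fundamental domain, and they converge to $u_0$ in $C^1_{\rm loc}$ elsewhere. This convergence is smooth because $\nabla u_0\ne0$. Rotations and the scalings $u\mapsto\rho^au(\rho\,\cdot)$ preserve both the equation and $u_0$. They move the concentration point to any prescribed position. \qed

\subsection{Gluing, and proof of Theorem \ref{thm:counter}}

Let $\xi\ne0$, let $\varrho>0$ be small, and take $u_j$ from Proposition \ref{prop:one}. Let $\chi$ be a cutoff supported in $B_{2\varrho}(\xi)$ and equal to one near $\overline{B_\varrho(\xi)}$. Put
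\[
\tilde u=\chi u_j+(1-\chi)u_0,\qquad\tilde g=\chi g_{\lambda_j}+(1-\chi)g_{\rm Eucl}.
\]
Then $-\Delta_{p,\tilde g}\tilde u=K\tilde u^q$. The function $K$ equals one outside a compact subset of the annulus $B_{2\varrho}(\xi)\setminus\overline{B_\varrho(\xi)}$, and $K\to1$ smoothly as $j\to\infty$.

On the annulus $d\tilde u\neq0$ for large $j$. There we write $\tilde g=\nu\otimes\nu+\tilde g^\top$ with $\nu=d\tilde u/|d\tilde u|_{\tilde g}$, and we define
\[
g=K^{2/p}\,\nu\otimes\nu+K^{\frac{2(p-1)}{p(n-1)}}\,\tilde g^\top .
\]
Elsewhere we put $g=\tilde g$. Then $dv_g=K\,dv_{\tilde g}$, while the vector density $|\nabla\tilde u|^{p-2}\nabla\tilde u\,dv$ is the same for both metrics. Therefore
\[
-\Delta_{p,g}\tilde u=\tilde u^q .
\]
Outside a compact subset of $B_{2\varrho}(\xi)$ we have $(g,\tilde u)=(g_{\rm Eucl},u_0)$. As $j\to\infty$, the metric $g$ tends to $g_{\rm Eucl}$ smoothly, and $\sup_{B_\varrho(\xi)}\tilde u\to\infty$.

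Finally, fix a point $o$ at distance $2$ from the vertex of the cone. Choose disjoint closed balls $\overline{B_{2\varrho_i}(\xi_i)}\subset B_1(o)\setminus\{o\}$ that converge to $o$. Perform the construction in each of them, with $j=j(i)$ so large that
\[
\|g-g_{\rm Eucl}\|_{C^{k+i}(B_{2\varrho_i}(\xi_i))}<2^{-i}\eps,\qquad\sup_{B_{\varrho_i}(\xi_i)}\frac{\tilde u(x)}{\Phi(|x-o|)}\ge i .
\]
The resulting metric is smooth on $B_1(o)$, and it agrees with $g_{\rm Eucl}$ to infinite order at $o$. The resulting function solves the equation in $B_1(o)\setminus\{o\}$. It equals the bounded function $u_0$ outside the balls. Translating $o$ to the origin proves Theorem \ref{thm:counter}. \qed

\begin{thebibliography}{99}\small
\bibitem{BC} V. Benci, G. Cerami, Existence of positive solutions of the equation $-\Delta u+a(x)u=u^{(N+2)/(N-2)}$ in $\R^N$, J. Funct. Anal. 88 (1990), 90--117.
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.
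\bibitem{DiB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, Nonlinear Anal. 7 (1983), 827--850.
\bibitem{Druet02} O. Druet, Sharp local isoperimetric inequalities involving the scalar curvature, Proc. Amer. Math. Soc. 130 (2002), 2351--2361.
\bibitem{Druet04} O. Druet, Compactness for Yamabe metrics in low dimensions, Int. Math. Res. Not. 2004, 1143--1191.
\bibitem{HJ1} Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong, L. Zhang, Isolated singularities of solutions to the Yamabe equation in higher dimensions I, arXiv:2609.28323.
\bibitem{HJ2} Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong, L. Zhang, Isolated singularities of solutions to the Yamabe equation in higher dimensions II, arXiv:2610.24703.
\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard, R. Schoen, Refined asymptotics for constant scalar curvature metrics with isolated singularities, Invent. Math. 135 (1999), 233--272.
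\bibitem{LZ} Y. Y. Li, M. Zhu, Yamabe type equations on three dimensional Riemannian manifolds, Commun. Contemp. Math. 1 (1999), 1--50.
\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, I, Rev. Mat. Iberoamericana 1 (1985), 145--201.
\bibitem{Marques} F. C. Marques, Isolated singularities of solutions to the Yamabe equation, Calc. Var. Partial Differential Equations 32 (2008), 349--371.
\bibitem{MW} C. Mercuri, M. Willem, A global compactness result for the $p$-Laplacian involving critical nonlinearities, Discrete Contin. Dyn. Syst. 28 (2010), 469--493.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.
\bibitem{QZ} G. Qin, Y. R.-Y. Zhang, A Pohozaev-type neck proof of a conditional Harnack inequality in the critical $p$-Laplacian setting, arXiv:2606.05990.
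\bibitem{Saintier} N. Saintier, Asymptotic estimates and blow-up theory for critical equations involving the $p$-Laplacian, Calc. Var. Partial Differential Equations 25 (2006), 299--331.
\bibitem{Schoen} R. Schoen, On the number of constant scalar curvature metrics in a conformal class, in: Differential Geometry, Longman, 1991, 311--320.
\bibitem{Struwe} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, Math. Z. 187 (1984), 511--517.
\bibitem{TZ} S. Taliaferro, L. Zhang, Arbitrarily large solutions of the conformal scalar curvature problem at an isolated singularity, Proc. Amer. Math. Soc. 131 (2003), 2895--2902.
\bibitem{Tolksdorf} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984), 126--150.
\bibitem{Trudinger} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967), 721--747.
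\bibitem{XZ} J. Xiong, L. Zhang, Isolated singularities of solutions to the Yamabe equation in dimension 6, Int. Math. Res. Not. 2022.
\bibitem{XY} M. Xu, H. Yang, Isolated singularities of weak solutions to the quasilinear Lane--Emden equation, arXiv:2611.30803.
\bibitem{Yang} H. Yang, Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities, arXiv:2611.09440.
\bibitem{Zhang} Y. R.-Y. Zhang, Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality, arXiv:2608.09113.
\end{thebibliography}

\end{document}
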